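\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Global exponential convergence of Sobolev gradient descent\\ for the Gross--Pitaevskii eigenproblem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the energy-adaptive Sobolev gradient descent for the Gross--Pitaevskii ground state with a relative entropy in place of the energy. The resulting error bounds are explicit and hold along the whole iteration, and the admissible step sizes do not depend on the nonnegative initial guess. Once a computable constant is added to the potential, every step size in $(0,1]$ is admissible for every interaction strength, and the global rate is governed by the spectral gap as in linear inverse iteration. Without such a shift we obtain an explicit step size bound and an explicit global rate. The first result extends to monotone discretizations and to concave nonlinearities.
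\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain, $V\ge0$ a potential and $\beta\ge0$. The Gross--Pitaevskii eigenproblem is
\begin{equation}\label{eq:gp}
-\Delta v+Vv+\beta v^3=\lambda v,\qquad v\in H_0^1(\Omega),\quad \|v\|=1,
\end{equation}
where $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$. From now on $(\lambda,v)$ denotes the ground state, that is, $v$ is the positive minimizer on the unit sphere of
\[
E(u)=\int_\Omega |\nabla u|^2+Vu^2+\frac\beta2u^4 .
\]
Write $\A_u=-\Delta+V+\beta u^2$, $\G_u=\A_u^{-1}$ and $R(u)=u/\|u\|$. We study the $a_u$-Sobolev projected gradient descent (Sobolev PGD) of Henning and Peterseim \cite{HP},
\begin{equation}\label{eq:pgd}
u_{n+1}=R\left((1-\tau_n)u_n+\tau_n\frac{\G_{u_n}u_n}{(u_n,\G_{u_n}u_n)}\right).
\end{equation}
It preserves nonnegativity when $0<\tau_n\le1$, and $\tau_n=1$ gives the undamped inverse iteration. Let $\lambda_2>\lambda$ be the second eigenvalue of $\A_v$ and $\lambda_0>0$ the first eigenvalue of $-\Delta+V$. For a nonnegative $u$ with $\|u\|=1$, put
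\begin{equation}\label{eq:HT}
H(u)=\int_\Omega v^2\log\frac vu,\qquad T(u)=e^{2H(u)}-1,
\end{equation}
and let $\eta=1-\lambda/\lambda_2$ and $\eta_*=\min\{\eta,\frac12\}$.

\begin{theorem}[Main result]\label{thm:main}
Under Assumptions \ref{ass}, let $u_0\in H_0^1(\Omega)$ be nonnegative with $\|u_0\|=1$, and let $T_0=T(u_0)$.
\begin{itemize}
\item[(a)] Suppose that
\begin{equation}\label{eq:B}\tag{B}
2\beta\|v\|_{L^\infty}^2\le\lambda .
\end{equation}
Then for all step sizes $\tau_j\in(0,1]$ and all $n\ge0$,
\[
\|u_n-v\|\le\Big(2\sqrt{T_0}+\frac{23\,T_0}{\eta_*}\Big)\prod_{j<n}(1-\tau_j\eta_*).
\]
\item[(b)] Without assuming \eqref{eq:B}, for all step sizes $0<\tau_j\le\lambda_0/(100\lambda)$ and all $n\ge0$,
\[
\|u_n-v\|^2\le T_0\prod_{j<n}\Big(1-\frac{\tau_j\eta}{100}\Big).
\]
\end{itemize}
One always has $T(u_1)<\infty$, so if $T_0=\infty$ the bounds can be started from $u_1$. If $\sum_j\tau_j=\infty$, the same rates hold in $H^1(\Omega)$ with other prefactors.
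\end{theorem}

Condition \eqref{eq:B} excludes no eigenproblem. Adding a constant $\sigma$ to $V$ leaves $v$ unchanged, and \eqref{eq:B} holds for $V+\sigma$ whenever $\sigma\ge\lambda$. One may take $\sigma=2E(\phi)$ for any normalized trial function $\phi$. The shift does change the iteration: with $\tau_n=1$ it yields the backward Euler scheme of Bao and Du \cite{BD} with time step $1/\sigma$. Thus that scheme converges, with the global bound in (a), from every nonnegative initial guess and for every time step up to $1/\lambda$.

Henning and Peterseim \cite{HP} proved that \eqref{eq:pgd} converges to $v$ from nonnegative data if the steps are small enough for the energy to decay. Zhang \cite{Z}, whose theorem we improve, used a {\L}ojasiewicz inequality to show that the convergence is then asymptotically exponential, assuming a uniform $L^\infty$ bound on the iterates. Chen, Lu, Lu and Zhang \cite{CLLZ1} removed that assumption. Henning \cite{H} identified the local contraction factor, bounded it by $1-\tau\eta$, and included $\tau=1$, for initial guesses near $v$. Further local rates are in \cite{FT,ZZ}, and \cite{ZZ} also proves a contraction of the discrete energy on a sublevel set. For sufficiently small steps, global convergence is known for the Bao--Du scheme \cite{FTW}, for a discretization of \eqref{eq:pgd} \cite{HLP}, and for a splitting method \cite{LZZ}. See \cite{HJ} for a survey.

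The global results in these works rest on the decay of the energy or of a modification of it. Their step size thresholds involve the initial guess, and their rates apply once the iterates are near $v$. In Theorem \ref{thm:main} the step sizes are independent of $u_0$, part (a) covers all of $(0,1]$, and the bounds control the initial phase as well. The initial guess enters only through $T_0$, which involves no derivatives; for instance, $u_0\ge mv$ gives $T_0\le m^{-2}-1$. When $\lambda_2\le2\lambda$, the factor in (a) is the spectral gap bound of \cite{H}, now valid globally, and it is attained for $\beta=0$.

We do not prove convergence for all $\tau\in(0,1]$ when \eqref{eq:B} fails and no shift is made. In that case we have part (b), and we show that the undamped iteration has no orbit of period two.

Relative entropies are classical Lyapunov functions for replicator dynamics \cite{HS} and for positive linear evolutions \cite{MMP}. We also use the ground state transform and Picone's test function, which serves in \cite{HP,Z} to prove uniqueness. The point here is that the dissipation of $H$ under \eqref{eq:pgd} splits into nonnegative terms in spite of the nonlinearity.

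Section \ref{sec:entropy} derives this splitting, and Section \ref{sec:conv} proves Theorem \ref{thm:main}. Sections \ref{sec:disc} and \ref{sec:gen} treat discretizations and other nonlinearities. Section \ref{sec:cycle} concerns the remaining case, and Section \ref{sec:concl} concludes. Three technical lemmas are proved in the appendix.

\section{An entropy inequality for one step}\label{sec:entropy}

\subsection{Setting and ground state transform.}

We keep the hypotheses of \cite{Z} on the data and assume nothing about the iterates.

\begin{assumption}\label{ass}
The domain $\Omega\subset\R^d$, $d\le3$, is bounded and either convex or smooth. Moreover $0\le V\in L^\infty(\Omega)$ and $\beta\ge0$.
\end{assumption}

Let $\M_+=\{u\in H^1_0(\Omega):u\ge0,\ \|u\|=1\}$, and let $a_u(\cdot,\cdot)$ be the bilinear form of $\A_u$. We use the following known facts \cite{CCM,HP}. The ground state $v$ is continuous on $\overline\Omega$ and positive in $\Omega$, and $\lambda$ is the lowest eigenvalue of $\A_v$ and is simple. By interior regularity $v\in C^1(\Omega)$. As observed in \cite{H},
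\begin{equation}\label{eq:b}
b:=\beta v^2/\lambda\quad\text{satisfies}\quad 0\le b\le1 .
\end{equation}
For $\beta>0$ this follows by testing \eqref{eq:gp} with $(v-\sqrt{\lambda/\beta})_+$. Condition \eqref{eq:B} says that $b\le\frac12$.

We write $\av{g}=\int_\Omega g\,v^2$ and $\|g\|_v^2=\av{g^2}$. Variances and covariances refer to the probability measure $v^2\,dx$. On $X=\{g:vg\in H_0^1(\Omega)\}$ we have
\begin{equation}\label{eq:Q}
Q(g,k):=\lambda^{-1}a_v(vg,vk)-\av{gk}=\lambda^{-1}\av{\nabla g\cdot\nabla k}.
\end{equation}
For $vg,vk\in C_c^\infty(\Omega)$ this is \eqref{eq:gp} tested with $vgk$, and the general case follows by density. The space $X$ contains the constants. By \eqref{eq:Q} and the same approximation, it is stable under composition with Lipschitz functions. The spectral gap of $\A_v$ reads
\begin{equation}\label{eq:poincare}
Q(g,g)\ge\delta\Var g,\qquad \delta:=\lambda_2/\lambda-1,\qquad \eta=\frac{\delta}{1+\delta}.
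\end{equation}

Fix $u\in\M_+$ and set
\[
Z=\lambda\G_uu,\qquad f=u/v,\qquad z=Z/v,\qquad h=\av{fz},\qquad A=1-b+bf^2 .
\]
Then $\|f\|_v=1$ and $0<h\le\|z\|_v$, and $z\ge0$ by the weak maximum principle. The equation $\A_uZ=\lambda u$ becomes
\begin{equation}\label{eq:z}
Q(z,k)+\av{(Az-f)k}=0\qquad\text{for all }k\in X,
\end{equation}
and one step of \eqref{eq:pgd} with step size $\tau$ sends $u$ to
\[
u_+=R\big((1-\tau)u+\tau Z/h\big).
\]
Finally $H(u)=-\av{\log f}\in[0,\infty]$. If $\theta$ is the angle between $u$ and $v$, Jensen's inequality gives $\cos\theta=\av f\ge e^{-H(u)}$. Hence
\begin{equation}\label{eq:angle}
\|u-v\|^2\le\tan^2\theta\le T(u).
\end{equation}

\subsection{The dissipation identity.}

\begin{lemma}\label{lem:tests}
We have $z>0$ a.e., $\av{(\log z)^2}<\infty$, and
\begin{align*}
K&:=Q(z,z)=h-\av{Az^2}\ge\delta\Var z,\\
I&:=\av A-\av{f/z}\ge\lambda^{-1}\av{|\nabla z|^2/z^2}\ge\delta\Var\log z .
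\end{align*}
In particular $H(u_+)<\infty$ for every $\tau\in(0,1]$.
\end{lemma}

\begin{proof}
The first line is \eqref{eq:z} with $k=z$, together with \eqref{eq:poincare}. The choice $k=1/(z+\varepsilon)$ gives
\[
Q\big(\log(z+\varepsilon),\log(z+\varepsilon)\big)+\Big\langle\frac f{z+\varepsilon}\Big\rangle=\Big\langle\frac{Az}{z+\varepsilon}\Big\rangle\le\av A\le2 .
\]
So $\Var\log(z+\varepsilon)\le2/\delta$ for all $\varepsilon>0$. Write the variance as a double integral and use $z\not\equiv0$. Fatou's lemma then shows that $z>0$ a.e.\ and that $\log z$ is square integrable. Letting $\varepsilon\to0$ gives the second line. The last claim holds because $u_+$ is bounded below by a positive multiple of $Z$.
\end{proof}

Let $\Phi(r)=r-1-\log r\ge0$.

\begin{theorem}[Entropy dissipation]\label{thm:diss}
Let $H(u)<\infty$ and put $D=1-h+\av{\log(z/f)}$. Then $h+\av{f/z}\le2$, and
\begin{equation}\label{eq:D}
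D=K+I+\av W,\qquad W=(1-b)(z-f)^2+b(fz-1)^2+\Phi(f/z)\ge0 .
\end{equation}
Moreover, for $0\le t\le1$,
\begin{equation}\label{eq:descent}
H\big(R((1-t)u+tZ)\big)\le H(u)-tD+\frac{t^2}2\|z-f\|_v^2 .
\end{equation}
\end{theorem}

\begin{proof}
Since $(1-b)f^2+b=f^2+1-A$ and $\av{f^2}=1$,
\[
\av{(1-b)(z-f)^2+b(fz-1)^2}=\av{Az^2}-2h+2-\av A=2-h-K-\av A .
\]
The left side is nonnegative, so $h+\av{f/z}\le h+\av A\le2$. Adding
$\av{\Phi(f/z)}=\av A-I-1+\av{\log(z/f)}$ gives \eqref{eq:D}.

With $g=(1-t)f+tz$, the left side of \eqref{eq:descent} equals $\log\|g\|_v-\av{\log g}$. Now use
\[
\log\|g\|_v\le\tfrac12(\|g\|_v^2-1)=t(h-1)+\tfrac{t^2}2\|z-f\|_v^2,\qquad \log g\ge\log f+t\log(z/f).\qedhere
\]
\end{proof}

The next lemma takes the place of the {\L}ojasiewicz inequality. It holds on all of $\M_+$.

\begin{lemma}\label{lem:gap}
Let $\hat H=H(R(Z))$. Then $\delta\,(1-e^{-2\hat H})\le 2K/\|z\|_v^2+I$.
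\end{lemma}

\begin{proof}
Let $g=z/\|z\|_v$, $m=\av g$ and $G=e^{\av{\log g}}=e^{-\hat H}$, so that $G\le m\le1$. By Jensen's inequality $\av{g\log g}\ge m\log m$, and thus $\Cov(g,\log g)\ge m\log(m/G)\ge0$. It follows that
\[
m^2-G^2\le2m^2\log(m/G)\le2\Cov(g,\log g)\le\Var g+\Var\log g .
\]
Since $1-m^2=\Var g$, we get $1-G^2\le2\Var g+\Var\log g$. Apply Lemma \ref{lem:tests}.
\end{proof}

\section{Global exponential convergence of Sobolev gradient descent}\label{sec:conv}

\subsection{All step sizes up to one.}

\begin{theorem}[Contraction of the entropy]\label{thm:a}
Assume \eqref{eq:B}. If $H(u)<\infty$ and $0<\tau\le1$, then
\[
T(u_+)\le(1-\tau\eta)\,T(u).
\]
\end{theorem}

\begin{proof}
Since $b\le\frac12$, we have $\av W\ge\frac12\|z-f\|_v^2=\frac12(\|z\|_v^2+1)-h$. By \eqref{eq:D},
\[
2H(u)+2\av{\log z}=2(D-1+h)\ge2I+\big(\|z\|_v^2+2K-1\big)\ge2I+\log\big(\|z\|_v^2+2K\big).
\]
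Recall that $\hat H=\log\|z\|_v-\av{\log z}$. With Lemma \ref{lem:gap} we obtain
\[
e^{2H(u)}\ge e^{2\hat H}e^{2I}\Big(1+\frac{2K}{\|z\|_v^2}\Big)\ge e^{2\hat H}+\delta\big(e^{2\hat H}-1\big).
\]
This says $T(R(Z))\le(1-\eta)T(u)$, which is the case $\tau=1$.

In general $u_+=R\big((1-s)u+sR(Z)\big)$ with $\tau\le s\le1$, because $\|Z\|/h\ge1$. This convex combination has norm at most one, and the geometric mean $g\mapsto e^{\av{\log g}}$ is concave. Therefore
\[
e^{-H(u_+)}\ge(1-s)e^{-H(u)}+se^{-\hat H}.
\]
The function $x\mapsto x^{-2}-1$ is decreasing and convex, so
$T(u_+)\le(1-s)T(u)+sT(R(Z))\le(1-s\eta)T(u)$.
\end{proof}

By \eqref{eq:angle}, the squared error decays with the factor $1-\tau\eta$. To obtain this factor for the error itself we need a second estimate.

\begin{lemma}\label{lem:L2}
Assume \eqref{eq:B}. For every $u\in\M_+$,
\[
\|z-1\|_v\le\|f-1\|_v,\qquad \sqrt{\Var z}\le(1-\eta_*)\|f-1\|_v .
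\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $y=\tan\theta=\sqrt{\Var f}/\av f$, and let $y_+$ be the same quantity for $u_+$. Suppose first that $y\le\eta_*/8$. The function $u_+/v$ is proportional to $(1-\tau)hf+\tau z$. Since $\|f-1\|_v\le y$, Lemma \ref{lem:L2} gives
\[
\av z\ge1-y,\qquad h\le1+y,\qquad\sqrt{\Var z}\le(1-\eta_*)y .
\]
With $a=(1-\tau)h\av f\le(1-\tau)(1+y)$, it follows that
\[
y_+\le y\,\frac{a+\tau(1-\eta_*)}{a+\tau(1-y)}\le y\Big(1-\tau\frac{\eta_*-y}{1+y}\Big)\le y-\tau y(\eta_*-2y).
\]
In particular $y_+\le y$. As $1-\tau\eta_*\ge\frac12$, the last bound implies
\[
y_+\le(1-\tau\eta_*)(1+4\tau y)\,y,\qquad \eta_*-4y_+\ge(1+4\tau y)(\eta_*-4y).
\]
So $y/(\eta_*-4y)$ contracts by the factor $1-\tau\eta_*$. Put $P_n=\prod_{j<n}(1-\tau_j\eta_*)$. We have shown that
\begin{equation}\label{eq:local}
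y_m\le\eta_*/8\quad\Longrightarrow\quad y_n\le2y_mP_n/P_m\quad\text{for all }n\ge m .
\end{equation}

We may assume $T_0<\infty$. Theorem \ref{thm:a} and \eqref{eq:angle} give $y_n^2\le T_0P_n$ for all $n$. Let $m\le\infty$ be the first index with $T_0P_m\le\eta_*^2/64$. For $n<m$ we have $y_n\le\sqrt{T_0P_n}\le8T_0P_n/\eta_*$. For $n\ge m$, \eqref{eq:local} gives $y_n\le2\sqrt{T_0/P_m}\,P_n$. If $m=0$, the prefactor is $2\sqrt{T_0}$. If $m\ge1$, then $P_m\ge P_{m-1}/2>\eta_*^2/(128T_0)$, and the prefactor is at most $23T_0/\eta_*$. Finally, $\|u_n-v\|\le y_n$.
\end{proof}

\begin{corollary}[Arbitrary interaction strength]\label{cor:shift}
Let $\sigma\ge\lambda$, for example $\sigma=2E(\phi)$ with any $\phi\in H_0^1(\Omega)$, $\|\phi\|=1$. Run \eqref{eq:pgd} with $(\A_{u_n}+\sigma)^{-1}$ in place of $\G_{u_n}$. Then the bound of Theorem \ref{thm:main}(a) holds for all $\beta\ge0$, all $u_0\in\M_+$ and all $\tau_j\in(0,1]$, with
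\[
\eta=\frac{\lambda_2-\lambda}{\lambda_2+\sigma}.
\]
This includes the scheme $u_{n+1}=R\big((1+\Delta t\,\A_{u_n})^{-1}u_n\big)$ for every $0<\Delta t\le1/\lambda$.
\end{corollary}

\begin{proof}
The potential $V+\sigma$ has the same ground state, with eigenvalues $\lambda+\sigma$ and $\lambda_2+\sigma$. By \eqref{eq:b}, $2\beta v^2\le2\lambda\le\lambda+\sigma$, which is \eqref{eq:B}. Also $\lambda=E(v)+\frac\beta2\int v^4\le2E(v)\le2E(\phi)$. For the last claim take $\tau_j=1$ and $\sigma=1/\Delta t$.
\end{proof}

The choice $\sigma=\lambda$ reduces the relative gap $\eta$ by at most a factor of two.

\subsection{Small step sizes without a shift.}

When $b$ exceeds $\frac12$, the last term of \eqref{eq:descent} is controlled as follows.

\begin{lemma}\label{lem:key}
Let $H(u)<\infty$, and let $\mu\in(0,\lambda]$ be a lower bound for the spectrum of $\A_u$. Then $\|z-f\|_v^2\le23(\lambda/\mu)D$.
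\end{lemma}

\begin{proof}
See Appendix \ref{app:key}.
\end{proof}

\begin{theorem}\label{thm:b}
In the setting of Lemma \ref{lem:key}, let $0<\tau\le\mu/(100\lambda)$. Then
\[
T(u_+)\le(1-\tau\eta/100)\,T(u).
\]
\end{theorem}

\begin{proof}
Write $H=H(u)$. We claim that
\begin{equation}\label{eq:claim}
H(u_+)\le H-\frac{\tau\eta}{128}\big(1-e^{-2H}\big).
\end{equation}

\emph{Case $h\ge\frac14$.} We have $u_+=R((1-t)u+tZ)$ with $t=\tau/(\tau+(1-\tau)h)$. Since $h<2$, this $t$ lies in $[\tau/2,4\tau]$. By \eqref{eq:descent} and Lemma \ref{lem:key},
\[
H(u_+)\le H-tD+0.46\,tD\le H-\tau D/4 .
\]
It remains to bound $D$ from below. Jensen's inequality and $\av{f/z}\le2-h$ give $D\ge\Phi(2-h)$. Moreover
\[
\Phi(h)=\int_0^{1-h}\frac{s\,ds}{1-s}\le7\int_0^{1-h}\frac{s\,ds}{1+s}=7\,\Phi(2-h)\qquad(\tfrac14\le h<2).
\]
Hence $H-\hat H=D+h-1-\log\|z\|_v\le D+\Phi(h)\le8D$. Lemma \ref{lem:gap} and $\|z\|_v\ge\frac14$ now yield
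\[
1-e^{-2H}\le1-e^{-2\hat H}+16D\le\frac{32K+I}\delta+16D\le\frac{32D}\eta ,
\]
and \eqref{eq:claim} follows.

\emph{Case $h<\frac14$.} Let $g=(1-\tau)f+\tau z/h$. The function $z/h-f$ is orthogonal to $f$, and $\mu\|Z\|^2\le a_u(Z,Z)=\lambda h$. Therefore
\[
\|g\|_v^2\le1+\frac{\tau^2\|z\|_v^2}{h^2}\le1+\frac{\tau^2\lambda}{\mu h}\le1+\frac\tau{4h}.
\]
The function $r\mapsto\log(1-\tau+\tau/(hr))$ is convex and decreasing, and $\av{f/z}\le2$. So
\[
\av{\log(g/f)}\ge\log\Big(1-\tau+\frac\tau{2h}\Big)\ge\log\Big(1+\frac\tau{4h}\Big).
\]
Thus $H(u_+)\le H-\frac12\log(1+\tau)\le H-\tau/4$, which implies \eqref{eq:claim}.

Finally let $x=\frac{\tau\eta}{64}(1-e^{-2H})\le\frac1{64}$. By \eqref{eq:claim}, $e^{2H(u_+)}\le e^{2H}e^{-x}\le e^{2H}(1-0.64\,x)$. This is the assertion.
\end{proof}

Since $\A_u\ge-\Delta+V$, the choice $\mu=\lambda_0$ is always admissible. Together with \eqref{eq:angle} this proves Theorem \ref{thm:main}(b).

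\subsection{Convergence in $H^1$ and sharpness of the rate.}

Lemma \ref{lem:tests} gives $T(u_1)<\infty$. The next lemma, with $\kappa=\eta_*$ in case (a) and $\kappa=\eta/200$ in case (b), completes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:H1}
Let $0<\kappa<1$ and $P_n=\prod_{j<n}(1-\kappa\tau_j)\to0$. If $\|u_n-v\|=O(P_n)$, then $h_n:=\lambda(u_n,\G_{u_n}u_n)=1+O(P_n)$ and $\|u_n-v\|_{H^1}=O(P_n)$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:H1}.
\end{proof}

\begin{remark}
Let $\beta=0$, $\lambda_2\le2\lambda$ and $\tau_n=\tau$, and let $v_2$ be an eigenfunction for $\lambda_2$. Step $n$ multiplies $(u_n,v_2)/(u_n,v)$ by the positive number $1-\tau\eta/(\tau+(1-\tau)h_n)$, and $h_n\to1$ geometrically. Hence $\|u_n-v\|\ge c(1-\tau\eta)^n$ with $c>0$ whenever $(u_0,v_2)\neq0$. So the factor in Theorem \ref{thm:main}(a) cannot be improved as a function of $\tau$ and $\lambda/\lambda_2$. For a given $\beta>0$ the asymptotic factor is smaller \cite{H,ZZ}.
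\end{remark}

\section{Spatial discretization}\label{sec:disc}

Replace $-\Delta$ by $M^{-1}S$ on $\R^N$, $N\ge2$, and the $L^2$ inner product by $(u,w)=u^\top Mw$. Here $M$ is diagonal and positive. The matrix $S$ is symmetric, positive definite and irreducible, with nonpositive off-diagonal entries and nonnegative row sums. The potential $V\ge0$ and the nonlinearity act entrywise. This covers second order finite differences, and lumped linear elements under the usual angle condition. The discrete ground state $v$ is positive, and its eigenvalue is the simple lowest eigenvalue of $\A_v$ \cite{CLLZ2,HLP}.

\begin{theorem}[Discrete version of Theorem \ref{thm:main}(a)]
Theorem \ref{thm:a}, the bound in Theorem \ref{thm:main}(a), and Corollary \ref{cor:shift} hold for the discrete problem, with the same numerical constants and the discrete $v$, $\lambda$, $\lambda_2$.
\end{theorem}

\begin{proof}
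The eigenvalue equation at an index where $v$ is largest gives \eqref{eq:b}, because the row sums of $S$ are nonnegative. Formula \eqref{eq:Q} becomes
\[
Q(g,k)=\lambda^{-1}\sum_{i<j}|S_{ij}|\,v_iv_j\,(g_i-g_j)(k_i-k_j),
\]
while \eqref{eq:poincare} and \eqref{eq:z} are unchanged. The matrix $\G_u$ has positive entries, so $z>0$. The chain rule was used only for the lower bound on $I$. The inequality $(z_i-z_j)^2/(z_iz_j)\ge(\log z_i-\log z_j)^2$ replaces it:
\[
I=-Q(z,1/z)\ge Q(\log z,\log z)\ge\delta\Var\log z .
\]
The remaining arguments apply word for word.
\end{proof}

\section{Generalization to other nonlinear eigenproblems}\label{sec:gen}

Let $F:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave with $F(0)=0$. Examples are $F(s)=\beta s^\alpha$ with $0<\alpha\le1$ and the saturable nonlinearity $F(s)=\beta s/(1+s)$. In this section $\A_u=-\Delta+V+F(u^2)$.

\begin{theorem}
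Let $v\in\M_+\cap C(\overline\Omega)$ be positive in $\Omega$ and satisfy $\A_vv=\lambda v$. If $2F(v^2)\le\lambda$, then Theorem \ref{thm:a} and the bound in Theorem \ref{thm:main}(a) hold. The condition is met after adding to $V$ any constant $\sigma\ge\lambda$.
\end{theorem}

\begin{proof}
Since $v$ is positive, $\lambda$ is the simple lowest eigenvalue of $\A_v$. Given $u$, define
\[
b=\frac{F(u^2)-F(v^2)}{\lambda(f^2-1)}\quad\text{where }f\ne1,\qquad b=0\quad\text{elsewhere}.
\]
Then \eqref{eq:z} holds with $A=1-b+bf^2$. Monotonicity and concavity give $0\le b\le F(v^2)/\lambda\le\frac12$. The proofs of the two results use nothing else about $b$. For the last claim it suffices to show that $F(v^2)\le\lambda$. This is clear if $F\le\lambda$ everywhere. Otherwise test the eigenvalue equation with $(v-s_*)_+$, where $s_*=\max\{s\ge0:F(s^2)\le\lambda\}$.
\end{proof}

\section{The undamped iteration without a shift}\label{sec:cycle}

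We return to \eqref{eq:gp}. For $V=0$ and large $\beta$, the undamped step is formally close to the involution $u\mapsto c/u$ away from the boundary. An orbit of period two is therefore the first obstruction to convergence that one would suspect. There is none.

\begin{proposition}
Let $\beta>0$ and $V\ge0$ be arbitrary. If $u,w\in\M_+$ satisfy $w=R(\G_uu)$ and $u=R(\G_ww)$, then $u=w=v$.
\end{proposition}

\begin{proof}
Multiply $u$ and $w$ by $\sqrt\beta$, keeping their names, and put $p=uw$ and $\rho=u^2+w^2$. There are numbers $m>|e|$ such that
\[
(-\Delta+V)w=(m+e-p)u,\qquad(-\Delta+V)u=(m-e-p)w .
\]
Since $0\le w\le(m+e)(-\Delta)^{-1}u$ and $d\le3$, the function $w$ is bounded, and so is $u$. Let $\chi=\max\{1,\rho/(2m)\}$. Test the first equation with $\chi w-u$ and the second with $\chi u-w$, and add. Because $\|u\|=\|w\|$, the terms containing $e$ cancel, and
\[
a_0(u-w,u-w)+\int(\chi-1)\big(|\nabla u|^2+|\nabla w|^2+V\rho\big)+\frac12\int\nabla\chi\cdot\nabla\rho=\int(m-p)(2\chi p-\rho).
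\]
Each term on the left is nonnegative. Where $\rho\ge2m$, the integrand on the right is $-\rho(m-p)^2/m$. Where $\rho<2m$, we have $p<m$, and the integrand is $-(m-p)(u-w)^2$. Hence $u=w$. The original $u$ is then a fixed point of \eqref{eq:pgd} for every step size, so $u=v$ by Theorem \ref{thm:main}(b).
\end{proof}

\section{Conclusion}\label{sec:concl}

The relative entropy turns the spectral gap of $\A_v$ into a contraction on the whole nonnegative part of the sphere. This gives non-asymptotic error bounds for the Sobolev PGD, with step sizes independent of the initial guess. After a shift of the size of $\lambda$, the bounds hold for all $\beta$ and all $\tau\in(0,1]$. Global convergence of the unshifted iteration for every $\tau\in(0,1]$, when \eqref{eq:B} fails, remains open. In Lemma \ref{lem:key}, the factor $\lambda/\mu$ comes only from the part of $Z$ above the level $\sqrt{\lambda/\beta}$. Controlling this overshoot along the iteration appears to be the main difficulty.

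\appendix
\section{Proofs of technical lemmas}

\subsection{Proof of Lemma \ref{lem:L2}}\label{app:L2}

We first show that for $f,z\ge0$, $0\le b\le\frac12$ and $1\le s\le2$,
\begin{equation}\label{eq:pointwise}
2s(z-1)(f-1)\big(1-b(f+1)z\big)\le(f-1)^2+s^2(z-1)^2 .
\end{equation}
If $(z-1)(f-1)\ge0$, the left side is at most $2s(z-1)(f-1)$, and \eqref{eq:pointwise} follows. Otherwise put $x=|f-1|$ and $y=|z-1|$. The left side is then at most $sxy\big((f+1)z-2\big)$. For $f<1<z$ this is at most $sx(2-x)y^2\le s^2y^2$. For $z<1<f$ it is at most $sx^2y(1-y)\le x^2$.

Equation \eqref{eq:z} with $k=z-1$ reads
\[
K+\|z-1\|_v^2=\big\langle(z-1)(f-1)\big(1-b(f+1)z\big)\big\rangle .
\]
By \eqref{eq:pointwise},
\[
2sK+(2s-s^2)\|z-1\|_v^2\le\|f-1\|_v^2 .
\]
The choice $s=1$ gives the first claim. For the second, take $s=1/(1-\eta_*)=\min\{2,\lambda_2/\lambda\}$. Then $K\ge(s-1)\Var z$ and $\|z-1\|_v^2\ge\Var z$, so the left side is at least $s^2\Var z$. \qed

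\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

If $\beta=0$, then $W\ge(z-f)^2$ and there is nothing to prove. Let $\beta>0$, $\Lambda=\lambda/\mu\ge1$, $p=fz$ and $r=f/z$. We use that $\Phi(r)\ge(\sqrt r-1)^2$ for $r>0$, and that $\Phi(r)\ge\frac12(1-r)^2$ for $r\le1$.

\emph{Step 1: the positive part of $z-f$.} Let $L=\sqrt{\lambda/\beta}$ and $\ell=L/v=b^{-1/2}$. For $\varphi=(Z-L)_+\in H^1_0(\Omega)$,
\[
\mu\|\varphi\|^2\le a_u(\varphi,\varphi)\le a_u(Z,\varphi)-L\beta\int u^2\varphi=\lambda\int u(1-u/L)\varphi .
\]
In other words,
\[
\|(z-\ell)_+\|_v^2\le\Lambda\av J,\qquad J=f(1-f/\ell)(z-\ell)_+ .
\]
The function $J$ is positive only where $f<\ell<z$. There $J\le(\ell-f)(z-\ell)\le(z-f)^2$. Using $p\le2+(p-1)^2$, we also have
\[
J=p\,(1-f/\ell)(1-\ell/z)\le p\,(1-\sqrt r)^2\le2\Phi(r)+(p-1)^2 .
\]
Averaging the two bounds with weights $1-b$ and $b$ gives $J\le2W$. Hence $\|(z-\ell)_+\|_v^2\le2\Lambda D$.

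Next let $q=(\min\{z,\ell\}-f)_+$. Where $q>0$ we have $r<1$, $q\le z-f$ and $q\le\ell(1-r)$. So
\[
q^2\le(1-b)(z-f)^2+b\ell^2(1-r)^2\le2W .
\]
Since $(z-f)_+\le(z-\ell)_++q$, we conclude that $\|(z-f)_+\|_v^2\le8\Lambda D$.

\emph{Step 2: the negative part of $z-f$.} Let $y=(1-z)_+$. Where $z\le1$ we have $\sqrt r\,y=\sqrt r-\sqrt p\le|\sqrt r-1|+|p-1|$. Thus
\begin{equation}\label{eq:bry}
b\,ry^2\le2W .
\end{equation}
Test $\A_uZ=\lambda u$ with $\xi=v^3\psi(z)$, where $\psi(z)=(1-z)_+^2/(z+\varepsilon)$. This is admissible because $v\psi(z)$ and $v^2$ belong to $H_0^1\cap L^\infty$. The gradient of $\xi$ vanishes a.e.\ on $\{z\ge1\}$. On $\{z<1\}$, completing the square in $\omega=\nabla v/v$ gives
\begin{align*}
\nabla Z\cdot\nabla\xi&=v^4\big[\psi'|\nabla z|^2+(3\psi+z\psi')\,\omega\cdot\nabla z+3z\psi|\omega|^2\big]\\
&\ge-v^4\frac{(3\psi-z\psi')^2}{12z\psi}|\nabla z|^2\ge-\frac43v^4\frac{|\nabla z|^2}{z^2}.
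\end{align*}
The last step uses $0\le3\psi-z\psi'\le4\psi/(1-z)$. Since $VZ\xi\ge0$,
\[
\beta\int u^2Z\xi\le\lambda\int u\xi+\frac43\int v^4\frac{|\nabla z|^2}{z^2}.
\]
Multiply by $\beta/\lambda^2$ and let $\varepsilon\to0$. By $b\le1$, Lemma \ref{lem:tests} and \eqref{eq:bry},
\begin{equation}\label{eq:bfy}
\av{b^2f^2y^2}\le\av{b\,ry^2}+\tfrac43I\le2D .
\end{equation}
Where $f\ge z$ we have $r\ge1$, and so
\[
f-z=f(1-z)+(p-1)+(1-z)\le fy+|p-1|+\sqrt r\,y .
\]
Consequently
\[
(f-z)_+\le\big[(1-b)|f-z|+b|p-1|\big]+bfy+b\sqrt r\,y .
\]
The square of the bracket is at most $W$. With \eqref{eq:bry} and \eqref{eq:bfy} we obtain $\|(f-z)_+\|_v^2\le(1+2\sqrt2)^2D\le15D$. Adding Step 1 proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:H1}}\label{app:H1}

For $u\in\M_+$, the difference $e=Z-v$ solves $\A_ue=(\lambda-\beta v^2)(u-v)-\beta uv(u-v)$. Testing with $e$ and using \eqref{eq:b},
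\[
\|e\|_{a_u}^2\le\|u-v\|\big(\lambda\|e\|+\sqrt\lambda\,\|\sqrt\beta\,ue\|\big)\le\frac{2\lambda}{\sqrt{\lambda_0}}\,\|u-v\|\,\|e\|_{a_u}.
\]
Hence $\|Z_n-v\|_{a_0}=O(P_n)$ and $h_n=(u_n,Z_n)=1+O(P_n)$. It follows that $w_n=Z_n/h_n$ satisfies $\|w_n-v\|_{a_0}=O(P_n)$. Since $w_n-u_n$ is orthogonal to $u_n$, the number $N_n=\|u_n+\tau_n(w_n-u_n)\|$ satisfies $0\le N_n-1\le\tau_n\|w_n-u_n\|$. From
\[
N_n(u_{n+1}-v)=(1-\tau_n)(u_n-v)+\tau_n(w_n-v)-(N_n-1)v
\]
we obtain a constant $C$ such that, for all $n$,
\[
\|u_{n+1}-v\|_{a_0}\le(1-\tau_n)\|u_n-v\|_{a_0}+C\tau_nP_n .
\]
By induction $\|u_n-v\|_{a_0}\le C'P_n$ with $C'=\max\{\|u_0-v\|_{a_0},\,C/(1-\kappa)\}$. The norm $\|\cdot\|_{a_0}$ is equivalent to the $H^1$ norm on $H_0^1(\Omega)$. \qed

\end{document}
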